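# Hyperfine Tensors Beyond the Supercell: Squaring the Finite-Size Error for Solid-State Spin Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

The hyperfine couplings of distant nuclei to a point-defect qubit are measured far more precisely than they can be calculated. Real-space integration of a supercell spin density removes the dipolar fields of the periodic replicas. However, it leaves the Fermi contact term contaminated near the cell boundary and missing beyond it. Here we show that an average over replica spin orientations and boundary phases yields the spin density of a single defect in eight times the supercell volume. For gapped, stable, self-consistent Hamiltonians with finite-range interactions, we prove that the finite-size error at every nucleus is at most $\varepsilon^{2-o(1)}$. The quantity $\varepsilon$ is the envelope of the spin density at the cell boundary, which sets the error of real-space integration. We also show how to make the error due to a prescribed long-range field of a charged defect exponentially small. For the NV center in diamond, 13 calculations with at most two defects each extend the contact terms of a 1728-site supercell to 13824 sites. All results are analytical.

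## Introduction

Point defects such as the NV center in diamond combine an optically addressable electron spin with a register of long-lived nuclear spins. Networks of 27 and 50 $^{13}$C spins have been mapped around one NV center [1,2], and a 25-spin cluster has been mapped in silicon carbide [3]. Locating these nuclei and simulating their dynamics requires accurate hyperfine tensors at nanometer distances.

Periodic first-principles calculations describe the nearest nuclei well [4]. Takács and Ivády [5] showed that for distant nuclei the replicas of the defect cause errors above 100%. By integrating the spin density of one supercell in real space, they reduced the mean deviation from the best NV data to 1.7%. We know of no later supercell scheme that improves on theirs.

They associated the remaining error with the Fermi contact term, and found some large deviations outside the supercell, where their method sets this term to zero. Cluster models [6] likewise give contact terms only for the atoms they contain. Green's function embedding treats an isolated defect directly [7], but needs a dedicated code.

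In this work, we obtain the missing contact terms from ordinary collinear supercell calculations. The construction combines two known ideas.

- Reversing selected moments separates the contributions of different ions to contact shifts in paramagnetic solids [8].
- Sampling boundary phases reduces finite-size effects [9,10]. For two-body binding energies, it can double the exponent of the leading correction [11].

A related device is the use of flavor-dependent boundary phases for form factors in lattice QCD [12]. Our contribution is a joint average that unfolds the full self-consistent spin density beyond the supercell, with a proof that it doubles the convergence exponent of the hyperfine tensors.

## Results and Discussion

For a defect of spin $S$ and spin density $\sigma$, the hyperfine tensor of a nucleus at $R$ is

$$
\mathcal A_{ij}(R)=\frac{\gamma_n\gamma_e\hbar^2}{2S}\left[\frac{8\pi}{3}\delta_{ij}\sigma(R)+\int\frac{3d_id_j-\delta_{ij}|d|^2}{|d|^5}\,\sigma(r)\,dr\right],\qquad d=r-R. \tag{1}
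$$

The first term is the contact term $\mathcal A_{\rm FC}$. We measure lengths in lattice constants and place the defect at the center of the supercell $\Omega=[-L/2,L/2)^3$, which has $N$ sites. The defect and its replicas form the lattice $\Lambda=L\mathbb Z^3$.

The method of Ref. [5] evaluates Eq. (1) with the $\Gamma$-point spin density restricted to $\Omega$. Its largest error in a contact term is therefore at least

$$
\max_{R\notin\Omega}|\mathcal A_{\rm FC}(R)|. \tag{2}
$$

Neither a finer grid nor a denser $k$-point mesh lowers this bound.

A two-orbital picture suggests the remedy. Near a cell face, let $u$ and $w$ be the amplitudes of the defect orbital and of its nearest replica. Periodic boundary conditions give the spin density $(u+w)^2$, which is four times too large where $u=w$. Antiperiodic conditions give $(u-w)^2$. If the replica's spin is reversed, the orbitals belong to different spin channels and give $u^2-w^2$. The combination

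$$
\tfrac14(u+w)^2+\tfrac14(u-w)^2+\tfrac12(u^2-w^2)=u^2 \tag{3}
$$

removes the replica even beyond the cell face, where $|w|\gg|u|$. This picture ignores valence polarization and self-consistency. Both are included in the results below.

In three dimensions, let $q$ and $k$ run over $K=\{0,\pi/L\}^3$. Give the defect at $T\in\Lambda$ the spin orientation $s_T=e^{iq\cdot T}=\pm1$. This array is periodic under $\Lambda_q=\{T:s_T=1\}$. Its cell contains one defect for $q=0$ and two otherwise.

Let $\sigma_{qk}$ be the spin density from a self-consistent calculation for that cell at the single wave vector $k$. All calculations use the same atomic positions. We continue each $\sigma_{qk}$ periodically and define

$$
\hat\sigma(r)=\frac1{64}\sum_{q,k\in K}\sigma_{qk}(r)\quad\text{in }2\Omega=[-L,L)^3, \tag{4}
$$

with $\hat\sigma=0$ elsewhere. Inserting $\hat\sigma$ in Eq. (1) gives our estimate $\hat{\mathcal A}$. The weights are positive and sum to one, so absolute numerical noise is not amplified.

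We analyze Eq. (4) for the class of self-consistent Hamiltonians defined in Methods. They have finite-range interactions, an energy gap and a stable self-consistent solution. They may also contain a prescribed spin-independent *background* $b$, which represents long-range electrostatic and elastic fields.

Decay is measured by a norm $\|\cdot\|$ such that Green's functions fall off at least as $e^{-\|r\|}$ and the spin density at least as $e^{-2\|r\|}$. For isotropic decay, $\|r\|=\kappa|r|$. The envelope of the spin density at the cell boundary is then

$$
\varepsilon=e^{-\ell},\qquad \ell=2\inf_{r\notin\Omega}\|r\|. \tag{5}
$$

In the isotropic case, $\varepsilon=e^{-\kappa L}$.

**Result 1.** *Assume conditions (A1)–(A3) of Methods, with a background that is zero or $\Lambda$-periodic. For large $L$, each calculation in Eq. (4) has a unique solution near the superposition of isolated defects. For every $0<\theta<1$, there is a constant $C$, independent of $L$ and $R$, such that*

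$$
|\hat{\mathcal A}(R)-\mathcal A(R)|\le \frac{C\,\varepsilon^{2\theta}}{(1+|R|)^3}\qquad\text{for all }R. \tag{6}
$$

*Here $\mathcal A$ belongs to a single defect in the infinite crystal with that background. The bound holds separately for the contact and dipolar terms.*

The error (2) is of order $\varepsilon$ whenever the spin density attains its envelope, so Eq. (4) essentially squares it. Methods gives a solvable interacting model that satisfies all the assumptions and makes this comparison unconditional. If $\kappa$ is the exact axial decay constant of its defect orbital, the largest contact-term errors obey

$$
\mathrm{err}_{\text{Ref. [5]}}\ge C^{-1}L^{-4}e^{-\kappa L},\qquad
C^{-1}L^{-4}e^{-2\kappa L}\le \mathrm{err}_{\text{Eq. (4)}}\le Ce^{-2\theta\kappa L}. \tag{7}
$$

Thus the improvement is strict, and the exponent 2 is sharp for Eq. (4).

Symmetry reduces the work considerably. The wave vectors $k$ and $k+q$ are equivalent on $\Lambda_q$, which leaves 36 calculations. For an NV center along [111], the group $C_{3v}$ permutes the cubic axes and leaves the 13 calculations in Table I. One forms their weighted sum and averages it over the six permutations of the coordinates. The orbitals can be chosen real in every case.

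**Table I.** Inequivalent calculations for the NV center. Wave vectors are in units of $\pi/L$.

| $q$ | Sites in cell | $k$ | Weights $\times 64$ |
|---|---|---|---|
| 000 | $N$ | 000, 100, 110, 111 | 1, 3, 3, 1 |
| 100 | $2N$ | 000, 010, 011 | 6, 12, 6 |
| 110 | $2N$ | 000, 100, 001, 101 | 6, 6, 6, 6 |
| 111 | $2N$ | 000, 100 | 2, 6 |

For the 1728-site cell of Ref. [5], Eq. (4) covers 13824 sites. The radius within which all contact terms are available grows from 10.7 Å to 21.4 Å.

If the cost grows as the cube of the number of atoms, Table I costs $4+9\times8=76$ single-cell calculations. This drops to 40 if only one spin channel is computed for $q\neq0$, the other being its translate. Reaching the same exponent with the method of Ref. [5] takes $8N$ atoms, costs 512 units, and needs 16 times the orbital storage of our largest calculation. Spending 76 or 40 units on one larger cell would give the exponent $76^{1/9}\approx1.62$ or $40^{1/9}\approx1.51$, compared with 2.

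Finally, we consider the errors that the average does not cancel. The NV center is charged and strains the lattice. Its background $b$ is therefore not periodic, and a supercell replaces it by a periodic $b'$. The effect of this replacement is controlled by the perimeter of the triangle formed by the defect, the observation point $r$ and the perturbed point $y$:

$$
p(r,y)=\|r\|+\|y\|+\|r-y\|.
$$

**Result 2.** *Suppose that (A1)–(A3) hold uniformly on the segment from $b$ to $b'$, with solutions that are continuously differentiable along it. Then, for every $0<\theta<1$, the single-defect spin densities satisfy*

$$
|\sigma_{b'}(r)-\sigma_b(r)|\le C\sum_y|b'(y)-b(y)|\,e^{-\theta p(r,y)}. \tag{8}
$$

*In particular, let $b'$ be the periodic continuation of $b$ from the shifted box $\Omega+c$. The estimate (4) computed with $b'$ differs from the isolated-defect value with background $b$ by*

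$$
|\hat{\mathcal A}_{\rm FC}(R)-\mathcal A_{\rm FC}(R)|\le C\varepsilon^{\theta}e^{-\theta(\|R\|-\|R-2c\|)}+C\varepsilon^{2\theta}. \tag{9}
$$

*For $c=0$, the error of the whole tensor is at most $C\varepsilon^\theta(1+|R|)^{-3}$.*

Equation (9) shows that a potential correction [13] should be centered halfway between the defect and the nuclei of interest. With $c=R/2$, the contact error is $\mathcal O(\varepsilon^{3\theta/2})$ at the cell boundary, $\|R\|=\ell/2$. It stays exponentially below the envelope $e^{-2\|R\|}$ out to any fixed fraction of $\|R\|=\ell$. Each choice of $c$ requires its own set of at most 36 calculations.

Without such a correction, the image charges [14] and image strain give $|b'(y)-b(y)|\le C(1+|y|)^3/L^3$, up to an irrelevant constant potential. Equation (8) then adds $CL^{-3}(1+|R|)^{-3}$ to the bound (6). This error is also present in the method of Ref. [5], and it can dominate both methods at large $L$.

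The proofs treat the long-range background as given, so they do not cover its self-consistent determination. We have not verified (A1)–(A3) or evaluated the constants for a hybrid-functional description of the NV center. Errors of the functional itself are unaffected. How far Eq. (4) lowers the 1.7% deviation from experiment therefore remains to be established numerically.

To summarize, averaging over replica spins and boundary phases recovers contact terms that real-space integration discards. For finite-range self-consistent theories, it doubles the exponent of the finite-size error of the hyperfine tensors. The average needs only collinear calculations with one or two defects per cell.

## Methods

**Model.** Each primitive cell $x$ carries finitely many orthonormal, Lipschitz continuous basis functions of bounded support. Fix a range $r_0$ that includes all their overlaps. Let $X(x)$ collect the density-matrix elements $P_s(x,x')$ with $|x-x'|\le r_0$ for both spins $s$. Let $m(x)$ be the spin-up part minus the spin-down part. Equation (1) becomes

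$$
\mathcal A(R)=\sum_x B(R,x)\,m(x),\qquad |B(R,x)|\le \frac{C}{(1+|R-x|)^3}\le \frac{C(1+|x|)^3}{(1+|R|)^3}. \tag{10}
$$

The contact part of $B$ has finite range. Local linear corrections, such as linearized core polarization, have the same form. The cutoff in Eq. (4) is applied to the index $x$.

The Hamiltonian $H(X)$ is Hermitian, diagonal in spin and of range $r_0$. Its elements in row $x$ are $C^2$ functions of $X$ within distance $r_0$, uniformly bounded together with their first two derivatives. These functions are symmetric under exchange of the spins. They are those of the periodic host except within $r_0$ of a defect. This form allows semilocal, Hubbard and truncated exchange terms. The background is an added bounded, spin-independent Hermitian matrix of range $r_0$, with rows $b(y)$.

All levels below a Fermi energy $\mu$ are occupied:

$$
P=\frac1{2\pi i}\oint G(z)\,dz,\qquad G(z)=(z-H(X))^{-1}.
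$$

Let $F(X)$ denote the elements of $P$ within range $r_0$. Self-consistency means $X=F(X)$. Write $J=DF$ for the Jacobian.

We assume that there is an unpolarized host solution $X^h$, with the periodicity of the background, and a single-defect solution $X^d$. For some norm, they satisfy the following conditions, with constants uniform over the backgrounds used.

- **(A1) Gap.** On the contour, $|G^{h,d}(x,y)|\le Ce^{-\|x-y\|}$.
- **(A2) Localization.** The difference $\delta=X^d-X^h$ obeys $|\delta(x)|\le Ce^{-2\|x\|}$.
- **(A3) Stability.** The inverses $M^{h,d}=(1-J^{h,d})^{-1}$ exist on bounded functions, and $|M^{h,d}(x,y)|\le Ce^{-2\|x-y\|}$.

These conditions concern only the host and one defect. Gap and stability conditions of this kind, and the resolvent methods used below, are standard in the locality theory of self-consistent tight binding [15,16].

We repeatedly use three facts.

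1. By Eq. (5), $\|T\|\ge\ell$ for $T\in\Lambda\setminus\{0\}$, and $\|x\|\ge\ell$ for $x\notin2\Omega$.
2. If $T(x)$ is a defect site nearest to $x$ in this norm, every other defect site $U$ has $\|x-U\|\ge\ell/2$.
3. Suppose $a_j\ge a_*$ for all $j$, and $\sum_je^{-\eta a_j}$ is bounded uniformly in $L$ and position for each $\eta>0$. Then $\sum_je^{-\theta' a_j}\le Ce^{-\theta a_*}$ for $\theta<\theta'$.

The third fact lowers $\theta$ by an arbitrarily small amount, finitely many times, so we keep the same symbol. Shifts by $r_0$ only change constants. Functions $X$ are measured in the supremum norm.

**Proof of Result 1.** Fix $q$. Let $\delta_T$ be $\delta$ translated to $T$, with the spins exchanged if $s_T=-1$. Then $X^h+\delta_T$ is a single-defect solution. Denote its operators by $H_T$, $G_T$, $J_T$ and $M_T$. By (A2), row $x$ of $V_T=H_T-H^h$ is $\mathcal O(e^{-2\|x-T\|})$. Our trial solution for the array is

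$$
Y=X^h+\sum_{T\in\Lambda}\delta_T .
$$

*Step 1: the Hamiltonian is almost additive.* We claim that

$$
H(Y)=\tilde H+\mathcal O(\varepsilon^{2\theta}),\qquad \tilde H=H^h+\sum_TV_T. \tag{11}
$$

Outside the defect cores, each matrix element is given by the same function $g$ in all these Hamiltonians. It satisfies

$$
|g(X+Z+Z')-g(X+Z)-g(X+Z')+g(X)|\le C|Z||Z'|,
$$

where only values near $x$ enter. Adding the $\delta_T$ one at a time bounds the error in row $x$ by

$$
C\sum_{T\ne U}e^{-2\|x-T\|-2\|x-U\|}\le C\varepsilon^{2\theta}.
$$

In addition, for every $T$, row $x$ of both $H(Y)-H_T$ and $\tilde H-H_T$ is bounded by

$$
C\sum_{U\ne T}e^{-2\|x-U\|}. \tag{12}
$$

Inside the core of $T$, this is $\mathcal O(\varepsilon^{2\theta})$, which completes the proof of Eq. (11). The bound (12) also holds for the difference between the derivatives $DH$ of the array and of the single defect.

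*Step 2: the array is gapped.* We use the submultiplicative norm

$$
\mathcal N(Q)=\sup_x\sum_ye^{\theta\|x-y\|}|Q(x,y)|.
$$

Let $H$ be either $\tilde H$ or $H(X)$ with $|X-Y|\le\rho$. Set $Q(x,y)=G_{T(x)}(x,y)$, so that $\mathcal N(Q)\le C$ by (A1). Then $Q(z-H)=1-E$, where row $x$ of $E$ is row $x$ of $G_{T(x)}(H-H_{T(x)})$. By Eq. (12),

$$
\mathcal N(E)\le C\rho+C\sup_x\sum_y\sum_{U\ne T(x)}e^{-(1-\theta)\|x-y\|-2\|y-U\|}.
$$

The sum tends to zero as $L\to\infty$, because $\|x-U\|\ge\ell/2$. Hence $\mathcal N(E)\le1/2$ for small fixed $\rho$ and large $L$. The matrix $(1-E)^{-1}Q$ is then a bounded left inverse of $z-H$. Since $H$ is Hermitian, it is the resolvent, and $\mathcal N(G)\le C$.

The formula $DG[Z]=G\,DH[Z]\,G$ now shows that $P$ and its first two derivatives are bounded in $\mathcal N$, uniformly in $L$.

*Step 3: the residual is of second order.* Let $\tilde G=(z-\tilde H)^{-1}$. Applying the resolvent identity twice gives

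$$
\tilde G-G^h-\sum_T(G_T-G^h)=\sum_TG^hV_T(\tilde G-G_T)=\sum_{T\ne U}G^hV_TG_TV_U\tilde G .
$$

An element of the right side within $r_0$ of the diagonal is bounded by $C\sum_{T\ne U}\sum_{y,y'}e^{-\theta a}$, where

$$
\begin{aligned}
a&=\|x-y\|+2\|y-T\|+\|y-y'\|+2\|y'-U\|+\|y'-x\|\\
&\ge2\big(\|T-y\|+\|y-y'\|+\|y'-U\|\big)\ge2\ell .
\end{aligned}
$$

It is therefore $\mathcal O(\varepsilon^{2\theta})$. The host and the single defects are self-consistent, so the contour integral of $G^h+\sum_T(G_T-G^h)$ reproduces $Y$. By Eq. (11) and Step 2, replacing $\tilde H$ with $H(Y)$ costs another $\mathcal O(\varepsilon^{2\theta})$. Thus

$$
|F(Y)-Y|\le C\varepsilon^{2\theta}. \tag{13}
$$

*Step 4: the array is stable.* Let $J=DF(Y)$. The difference $(J-J_T)Z$ is obtained by changing the three factors of $G\,DH[Z]\,G$ one at a time, using $G-G_T=G(H-H_T)G_T$. Each resulting term contains one factor bounded by Eq. (12), and its other factors are bounded in $\mathcal N$. Therefore

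$$
|[(J-J_T)Z](y)|\le C|Z|\sum_{U\ne T}e^{-\theta\|y-U\|}.
$$

Evaluate the identity $Z=M_T(1-J)Z+M_T(J-J_T)Z$ at $x$, with $T=T(x)$. By (A3), the last term is at most

$$
C|Z|\sum_{U\ne T(x)}e^{-\theta\|x-U\|},
$$

which is below $|Z|/2$ for large $L$. Hence $|Z|\le C|(1-J)Z|$. The $\Lambda_q$-periodic functions form a finite-dimensional space preserved by $J$. On this space, $M=(1-J)^{-1}$ therefore exists and is bounded uniformly in $L$.

*Step 5: the average over $k$.* By Bloch's theorem, the supercell calculation at $k$ solves $X=F_k(X)$, where

$$
F_k(X)(x,x')=\sum_{W\in\Lambda_q}e^{ik\cdot W}P(x,x'+W).
$$

The term $W=0$ is $F(X)$. Averaging over $k\in K$ keeps only $W\in2\Lambda$. For $|X-Y|\le\rho$, Step 2 thus gives

$$
|F_k-F|+|DF_k-DF|\le C\varepsilon^\theta,\qquad \Big|\tfrac18\sum_kF_k-F\Big|\le C\varepsilon^{2\theta}. \tag{14}
$$

With $X=Y+Z$, self-consistency is equivalent to

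$$
Z=M\,[F_k(Y+Z)-Y-JZ].
$$

At $Z=0$, the right side is $\mathcal O(\varepsilon^\theta)$. Its derivative is bounded by $C(|Z|+\varepsilon^\theta)$. It is therefore a contraction of a small ball whose radius is independent of $L$. Its unique fixed point $Z_k$ is $\mathcal O(\varepsilon^\theta)$. The same derivative bound then yields

$$
Z_k=M[F_k(Y)-Y]+\mathcal O(\varepsilon^{2\theta}).
$$

Since $M$ does not depend on $k$, Eqs. (13) and (14) imply $\frac18\sum_kZ_k=\mathcal O(\varepsilon^{2\theta})$. Uniqueness also implies the symmetry relations used in Table I.

*Step 6: the average over $q$.* The host is unpolarized, so the spin part of the preceding result is

$$
\tfrac18\sum_km_{qk}(x)=\sum_{T\in\Lambda}e^{iq\cdot T}m(x-T)+\mathcal O(\varepsilon^{2\theta}).
$$

Averaging over $q$ keeps only $T\in2\Lambda$. For $x\in2\Omega$ and nonzero $T\in2\Lambda$, the point $x-T$ lies outside $2\Omega$. By (A2), these terms sum to $\mathcal O(\varepsilon^{2\theta})$.

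The error in $m$ is therefore at most $C\varepsilon^{2\theta}$ inside $2\Omega$ and $Ce^{-2\|x\|}$ outside. Equation (10) bounds the tensor error by $CL^6\varepsilon^{2\theta}(1+|R|)^{-3}$. Since $\ell$ is proportional to $L$, lowering $\theta$ absorbs the factor $L^6$. This proves Eq. (6). ∎

**Proof of Result 2.** Let $\chi$ be the derivative of the local elements of $P$ with respect to $H$, so that $J=\chi\,DH$. Its kernel is a contour integral of two Green's functions, and is thus $\mathcal O(e^{-2\|x-y\|})$.

Along the segment of backgrounds, $\dot X=M\chi\dot b$ holds for both host and defect, with $\dot b=b'-b$. Subtracting the two equations gives

$$
\dot X^d-\dot X^h=M^d\big[(\chi^d-\chi^h)+(J^d-J^h)M^h\chi^h\big]\dot b. \tag{15}
$$

From $G^d-G^h=G^d(H^d-H^h)G^h$, (A1) and (A2),

$$
|(G^d-G^h)(x,y)|\le C\sum_ue^{-\|x-u\|-2\|u\|-\|u-y\|}\le Ce^{-\theta(\|x\|+\|y\|)}.
$$

Multiplying by the second Green's function gives $|(\chi^d-\chi^h)(x,y)|\le Ce^{-\theta p(x,y)}$. The same bound holds for $J^d-J^h$. Indeed, the two derivatives $DH$ differ by $\mathcal O(e^{-2\|y\|})$ at $y$, and $2\|x-y\|+2\|y\|\ge p(x,y)$.

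The triangle inequality gives

$$
p(x,y)\le2\|x-u\|+p(u,v)+2\|v-y\|.
$$

Consequently, multiplication by $M^d$, $M^h$ or $\chi^h$ preserves the bound $Ce^{-\theta p}$, up to a small decrease of $\theta$. The spin part of $\dot X^h$ vanishes. Integrating Eq. (15) along the segment proves Eq. (8).

If $b'=b$ on $\Omega+c$, only points with $\|y-c\|\ge\ell/2-C$ contribute. For these,

$$
\|y\|+\|y-R\|\ge\|2y-R\|\ge\ell-\|R-2c\|-C.
$$

Summing over $y$ and adding Eq. (6) gives Eq. (9). For $c=0$, all contributing pairs have $p(x,y)\ge\ell-C$, and $p(x,y)\ge\|x\|+\|y\|$ always holds. Summing over both $x$ and $y$ with Eq. (10) gives the last claim. ∎

**Solvable model.** Take the simple cubic lattice with one orbital per site and hopping $-1$. The host band $[-6,6]$ is empty. The defect adds the potential $-v+U_0n_{-s}(0)$ for spin $s$ at the origin, with $v>6$ and $U_0>0$. The contact term is proportional to the on-site spin density.

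One spin-up electron occupies the unique bound state $\phi$, whose energy is $E_0<-6$. The spin-down spectrum lies strictly above $E_0$, because $\phi(0)\neq0$. Choosing $\mu$ slightly above $E_0$ makes this state self-consistent, with spin density $\phi^2$.

For real $E<-6$, define $\kappa(E)>0$ by $2\cosh\kappa(E)=-E-4$. The kernel

$$
g_E(x)=(H^h-E)^{-1}(x,0)=\int_0^\infty e^{tE}e^{-tH^h}(x,0)\,dt
$$

is positive. Summing its defining equation over a lattice plane gives a one-dimensional equation, with solution

$$
\sum_{x_2,x_3}g_E(n,x_2,x_3)=\frac{e^{-\kappa(E)|n|}}{2\sinh\kappa(E)}. \tag{16}
$$

By positivity and cubic symmetry, $g_E(x)\le Ce^{-\kappa(E)|x|_\infty}$. Set $\|x\|=\kappa(\mu)|x|_\infty$. The three assumptions then follow.

- **(A1).** On a contour with $\operatorname{Re}z\le\mu$, the integral representation gives $|G^h(x,y)|\le g_\mu(x-y)$. The rank-one resolvent formula transfers the exponential bound to $G^d$.
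- **(A2).** We have $\phi\propto g_{E_0}$ and $\kappa(E_0)>\kappa(\mu)$.
- **(A3).** Here $J^h=0$. The spin-down channel stays empty under small perturbations, and the spin-up channel responds only to $n_\downarrow(0)$. Hence $(J^d)^2=0$ and $M^d=1+J^d$, which has the required decay by (A1).

Put $\kappa=\kappa(E_0)$. Since $\mu$ can be arbitrarily close to $E_0$, Result 1 gives the upper bound in Eq. (7).

For the lower bounds, take $E=E_0$ in Eq. (16). Sites with $|x|_\infty>2n$ contribute only $\mathcal O(ne^{-2\kappa n})$. For large $n$, one of the remaining $\mathcal O(n^2)$ sites therefore has $\phi^2\ge C^{-1}n^{-4}e^{-2\kappa n}$. The plane $n=\lceil L/2\rceil$ lies outside $\Omega$, and the plane $n=L$ lies outside $2\Omega$. This proves both lower bounds in Eq. (7). ∎

## Data and code availability

No numerical data or code were produced for this work.
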